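# A short proof of the thin-coating expansion of the first transmission eigenvalue

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cakoni, Chaulet and Haddar obtained the expansion $\lambda_0+\delta\lambda_1+\delta^2\lambda_2+O(\delta^3)$ for the first transmission eigenvalue of a Dirichlet obstacle with a coating of thickness $\delta$. We prove it using one trial function, Green's formula and the intermediate value theorem. No $\delta$-uniform regularity or trace estimates in the layer are needed. The proof also gives the existence of the eigenvalue, and it works in any dimension, for variable thickness and for a measurable refractive index. Two short complements treat all simple Dirichlet eigenvalues and compute the $\delta^3$ term, where the index first appears.

## 1. The result

### The problem

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected open set with $C^\infty$ boundary $\Gamma$ and inward unit normal $\nu$. Near $\Gamma$ we use normal coordinates $x=y+t\nu(y)$, with $y\in\Gamma$ and $0\le t\le t_0$. Put $\kappa=(\Delta t)|_\Gamma$, so that $\Delta=\partial_t^2+\kappa\partial_t+\Delta_\Gamma$ on $\Gamma$. For $d=2$, $\kappa$ is the curvature with the sign convention of [1].

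Fix a positive $g\in C^\infty(\Gamma)$. For small $\delta>0$, the layer, its inner boundary and the obstacle are
$$
S=\{0<t<\delta g(y)\},\qquad \Gamma_\delta=\{t=\delta g(y)\},\qquad \Omega_\delta=\Omega\setminus\overline S .
$$
The refractive index is a measurable function $n$ on $S$ with
$$
n\ge0,\qquad \operatorname{ess\,sup} n<1. \tag{1}
$$
A number $\lambda>0$ is a *transmission eigenvalue* if there is a nonzero pair $(w,v)\in L^2(S)\times L^2(\Omega)$ with
$$
\begin{gathered}
\Delta w+\lambda nw=0\ \text{ in }S,\qquad \Delta v+\lambda v=0\ \text{ in }\Omega,\\
w=v,\quad \partial_\nu w=\partial_\nu v\ \text{ on }\Gamma,\qquad w=0\ \text{ on }\Gamma_\delta .
\end{gathered} \tag{2}
$$
The coefficients are real, so we take all functions real. We extend $w$ by zero to $\Omega$, and write $\|\cdot\|$ and $\|\cdot\|_S$ for the norms of $L^2(\Omega)$ and $L^2(S)$. As in [1, §2], the boundary conditions in (2) mean that $u=w-v$ belongs to the Hilbert space
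$$
W=\{u\in H^1_0(\Omega):\ \Delta (u|_S)\in L^2(S),\ \partial_\nu u=0\text{ on }\Gamma\},\qquad \|u\|_W^2=\|\nabla u\|^2+\|\Delta u\|_S^2 .
$$

### The coefficients

Let $\mu_1<\mu_2\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$ in $\Omega$. Let $\lambda_0=\mu_1$, with eigenfunction $v_0$ normalized by $\|v_0\|=1$. For $j\ge1$, define $\lambda_j$ and $v_j$ by
$$
(\Delta+\lambda_0)v_j=-\sum_{k=1}^j\lambda_kv_{j-k},\qquad
v_j|_\Gamma=-\sum_{k=1}^j\frac{g^k}{k!}\,\partial_t^kv_{j-k}\big|_\Gamma,\qquad
\int_\Omega v_jv_0=0 . \tag{3}
$$
By the Fredholm alternative and Green's formula, (3) is solvable exactly when $\lambda_j=-\int_\Gamma v_j\,\partial_\nu v_0$, where $v_j|_\Gamma$ is the prescribed boundary value. The solution is unique and lies in $C^\infty(\overline\Omega)$. This is the classical boundary perturbation recursion. It says that the formal series $\sum\delta^jv_j$ solves the Helmholtz equation with parameter $\sum\delta^j\lambda_j$ and vanishes on $\Gamma_\delta$.

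On $\Gamma$ we have $v_1=-g\,\partial_\nu v_0$ and $\partial_t^2v_0=-\kappa\,\partial_\nu v_0$. Hence
$$
\lambda_1=\int_\Gamma g\,(\partial_\nu v_0)^2,\qquad
\lambda_2=\int_\Gamma\Big(g\,\partial_\nu v_1-\frac\kappa2\,g^2\,\partial_\nu v_0\Big)\partial_\nu v_0 .
$$
These are exactly the coefficients of [1, §3].

**Theorem 1.** *There are $C,\delta_0>0$, depending only on $\Omega$ and $g$, with the following property. For $0<\delta<\delta_0$ and every $n$ satisfying (1), a smallest transmission eigenvalue $\tau_\delta$ exists, and*
$$
|\tau_\delta-(\lambda_0+\delta\lambda_1+\delta^2\lambda_2)|\le C\delta^3 .
$$

### Previous work

Cakoni, Cossonnière and Haddar [2] gave the weak formulation of (2) used below, and proved existence and discreteness of the transmission eigenvalues. The expansion is the main theorem of Cakoni, Chaulet and Haddar [1, Theorem 4.5]. They treat $d=2$, $g\equiv1$ and smooth $n$ with $0<n_*<n<n^*<1$, and derive the expansion formally for variable $g$.

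Their argument starts from the Max–Min principle of [2] and the shape differentiability of the Dirichlet eigenvalue. It then improves eigenfunction and eigenvalue estimates alternately, one order at a time, using $\delta$-uniform $H^2$ and trace estimates in the layer. I know of no other proof. Later thin-layer expansions [3, 4] concern coated penetrable media. The convergence proof in [4] uses Moskow's perturbation theorem for nonlinear eigenvalue problems [5].

### What is new

The main contribution is the proof in Section 3. Its key step is identity (8): an approximate Dirichlet eigenfunction of $\Omega_\delta$, extended by zero, solves the weak transmission problem up to an error $O(\delta^{3/2})$. The problem is symmetric, so this error enters the eigenvalue squared.

A zero extension is already used in [1], but only for an upper bound. The reduction to a scalar equation is the classical Lyapunov–Schmidt, or Schur complement, method. We use no result of [1] or [2]. The only outside tools are the Lax–Milgram lemma and textbook spectral theory and regularity for the Laplacian.

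The wider hypotheses of Theorem 1 and its uniformity in $n$ cost nothing extra. To my knowledge they are new, as are the two complements in Section 4.

## 2. The weak formulation

This section reproves the formulation of [2], to keep the paper self-contained. For $\lambda>0$ put $q=1-n$, $L=\Delta+\lambda$ and
$$
a(u,h)=\int_\Omega(\nabla u\cdot\nabla h-\lambda uh),\qquad
Q(u,h)=a(u,h)+\int_S\frac{Lu\,Lh}{\lambda q}.
$$
The form $Q$ is symmetric and bounded on $W$. Since $\partial_\nu h=0$ on $\Gamma$ for $h\in W$, Green's formula gives
$$
\int_S(\nabla f\cdot\nabla h-\lambda fh)=-\int_S f\,Lh
\qquad\text{for } h\in W,\ f\in H^1(S),\ f|_{\Gamma_\delta}=0. \tag{4}
$$

**Lemma 2.** *The number $\lambda$ is a transmission eigenvalue if and only if $Q(u,\cdot)=0$ on $W$ for some nonzero $u\in W$.*

*Proof.* To $u\in W$ associate $w=Lu/(\lambda q)$ on $S$, extended by zero, and $v=w-u$. This pair is nonzero exactly when $u$ is. Every solution of (2) arises in this way, since subtracting the two equations gives $Lu=\lambda qw$ in $S$. Moreover, $Lv=\Delta w+\lambda nw$ in $S$. So it suffices to show that $Lv=0$ in $\Omega$ if and only if $Q(u,\cdot)=0$.

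For $h\in H^2_0(\Omega)$,
$$
Q(u,h)=-\int_\Omega u\,Lh+\int_Sw\,Lh=\int_\Omega v\,Lh .
$$
Thus $Lv=0$ if and only if $Q(u,\cdot)$ vanishes on $H_0^2(\Omega)$.

Suppose that $Lv=0$, and let $h\in W$. The extension of $h$ by zero has an $L^2$ Laplacian near $\Gamma$, so it is $H^2$ there. After subtracting an element of $H_0^2(\Omega)$, we may therefore assume that $h$ vanishes near $\Gamma$. Now $v$ is smooth in $\Omega$, so $w=u+v\in H^1_{\rm loc}(\Omega)$, and $w$ has zero trace on $\Gamma_\delta$. By (4), applied to $w$ cut off near $\Gamma$,
$$
Q(u,h)=a(u,h)-a(w,h)=-a(v,h)=0. \qquad\square
$$

## 3. Proof of Theorem 1

Fix $\beta\in(\mu_1,\mu_2)$ and let $\lambda$ range over $I=(0,\beta]$. Throughout, $\delta$ is small, and all constants are independent of $\delta$, $\lambda$ and $n$. Put
$$
\Lambda=\lambda_0+\delta\lambda_1+\delta^2\lambda_2,\qquad \varepsilon=\delta|\lambda-\Lambda|+\delta^3 .
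$$

**Step 1: the trial function.** Let $V=v_0+\delta v_1+\delta^2v_2$. The equations in (3) give $(\Delta+\Lambda)V=O(\delta^3)$ uniformly on $\Omega$. The boundary conditions in (3) and Taylor's formula with integral remainder show that $e(y)=V(y+\delta g(y)\nu(y))$ is $O(\delta^3)$ in $C^2(\Gamma)$.

Fix a smooth cutoff $\chi(t)$, equal to $1$ near $0$ and to $0$ for $t\ge t_0/2$, and put
$$
\Phi=V-\chi(t)e(y).
$$
Then $\Phi=0$ on $\Gamma_\delta$, $\ \Phi=v_0+O(\delta)$ in $C^1(\overline\Omega)$, and $(\Delta+\Lambda)\Phi=O(\delta^3)$. Hence
$$
L\Phi=(\lambda-\Lambda)v_0+O(\varepsilon)\quad\text{uniformly on }\Omega. \tag{5}
$$
Also $|\Phi|\le C\delta$ on $S$, and $S$ has volume $O(\delta)$, so
$$
\|\Phi\|_S\le C\delta^{3/2}. \tag{6}
$$
Our trial function is $\phi=\mathbf 1_{\Omega_\delta}\Phi$. It lies in $H^1_0(\Omega)$ and vanishes on $S$. Thus
$$
\phi\in W,\qquad L\phi=0\ \text{ in }S,\qquad \int_\Omega\phi v_0=1+O(\delta). \tag{7}
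$$
For $h\in W$ we have $Q(\phi,h)=\int_{\Omega_\delta}(\nabla\Phi\cdot\nabla h-\lambda\Phi h)$. Write this as $\int_\Omega-\int_S$. Integrate by parts in $\Omega$, using $h\in H^1_0(\Omega)$, and apply (4) in $S$. This gives
$$
\boxed{\,Q(\phi,h)=-\int_\Omega h\,L\Phi+\int_S\Phi\,Lh\,.} \tag{8}
$$
Let $X=\{r\in W:\int_\Omega rv_0=0\}$. Inserting (5)–(7) into (8), we get
$$
Q(\phi,\phi)=\Lambda-\lambda+O(\varepsilon),\qquad
|Q(\phi,r)|\le C(\varepsilon+\delta^{3/2})\|r\|_W\quad(r\in X). \tag{9}
$$

**Step 2: a scalar equation.** Every $r\in X$ satisfies $\|\nabla r\|^2\ge\mu_2\|r\|^2$. Since $0<\lambda q\le\beta$ and $\|\Delta r\|_S\le\|Lr\|_S+\beta\|r\|$,
$$
Q(r,r)\ge\Big(1-\frac\beta{\mu_2}\Big)\|\nabla r\|^2+\frac1\beta\|Lr\|_S^2\ge c\|r\|_W^2\qquad(r\in X). \tag{10}
$$
By the Lax–Milgram lemma and (9), there is a unique $r_\lambda\in X$ such that $Q(\phi+r_\lambda,\cdot)=0$ on $X$, and
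$$
\|r_\lambda\|_W\le C(\varepsilon+\delta^{3/2}). \tag{11}
$$
Define
$$
F(\lambda)=Q(\phi+r_\lambda,\phi).
$$
For fixed $\delta$ and $n$, the form $Q$ depends continuously on $\lambda\in I$ in norm. Hence $r_\lambda$ and $F$ are continuous.

By (7), $W=\mathbb R\phi\oplus X$. If $u=s\phi+r$, with $r\in X$, satisfies $Q(u,\cdot)=0$ on $X$, then $r=sr_\lambda$ by uniqueness. Lemma 2 therefore shows that *$\lambda\in I$ is a transmission eigenvalue if and only if $F(\lambda)=0$.*

**Step 3: the zeros of $F$.** Since $\delta^3\le\varepsilon\le C$, we have $(\varepsilon+\delta^{3/2})^2=O(\varepsilon)$. So (9) and (11) give
$$
|F(\lambda)-(\Lambda-\lambda)|\le C_0\big(\delta|\lambda-\Lambda|+\delta^3\big)\qquad(\lambda\in I).
$$
Take $\delta$ so small that $C_0\delta\le\frac12$ and $J=[\Lambda-3C_0\delta^3,\Lambda+3C_0\delta^3]\subset I$. Whenever $|\lambda-\Lambda|\ge3C_0\delta^3$, the value $F(\lambda)$ is nonzero and has the sign of $\Lambda-\lambda$. Thus all zeros of $F$ in $(0,\beta]$ lie in $J$, and by the intermediate value theorem there is at least one. They form a compact set. Its least element is the smallest transmission eigenvalue $\tau_\delta$, and $|\tau_\delta-\Lambda|\le3C_0\delta^3$. $\qquad\blacksquare$

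## 4. Complements

Nothing in this section is needed for Theorem 1.

### Higher eigenvalues

The introduction of [1] names the loss of the Max–Min principle as an obstacle to treating higher eigenvalues. The proof above does not use that principle, and it extends as follows.

**Proposition 3.** *Let $\lambda_0=\mu_k$ be any simple Dirichlet eigenvalue, with normalized eigenfunction $v_0$, and define $\lambda_1,\lambda_2$ by (3). Let $I=[\alpha,\beta]\subset(0,\infty)$ contain $\lambda_0$ in its interior and contain no other Dirichlet eigenvalue. For small $\delta$ and every $n$ satisfying (1), $I$ contains a transmission eigenvalue. Every transmission eigenvalue in $I$ equals $\lambda_0+\delta\lambda_1+\delta^2\lambda_2+O(\delta^3)$.*

*Proof.* In Section 3, (10) served only to invert $Q$ on $X$ with a uniform bound. We prove this invertibility for $\lambda\in I$.

Let $X_+\subset X$ consist of the functions that are also $L^2$-orthogonal to the first $k-1$ Dirichlet eigenfunctions. As in (10), $Q(r,r)\ge c\|r\|_W^2$ on $X_+$.

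Approximate those $k-1$ eigenfunctions in $H^1_0(\Omega)$ by functions in $C_c^\infty(\Omega)$ orthogonal to $v_0$. This gives a fixed space $X_-$ of dimension $k-1$ on which $\|\nabla r\|^2-\alpha\|r\|^2$ is negative definite. For small $\delta$ its elements vanish on $S$, so $Q(r,r)\le-c\|r\|_W^2$ on $X_-$.

Now $X_+\cap X_-=\{0\}$, and $X_+$ has codimension at most $k-1$ in $X$. Hence $X=X_+\oplus X_-$. For $r=r_++r_-$ put $r'=r_+-r_-$, as in the $T$-coercivity method (see [6]). By the parallelogram law,
$$
Q(r,r')=Q(r_+,r_+)-Q(r_-,r_-)\ge c\big(\|r_+\|_W^2+\|r_-\|_W^2\big)\ge c\|r\|_W\|r'\|_W .
$$
So the self-adjoint operator representing $Q$ on $X$ has an inverse of norm at most $1/c$. The rest of Section 3 applies unchanged. $\square$

### The term containing the refractive index

We return to $\lambda_0=\mu_1$. Let $\lambda_3$ be given by (3); it does not depend on $n$.

**Proposition 4.** *Let $n$ be the restriction to $S$ of a fixed smooth function $\overline\Omega\to[0,1)$. Then*
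$$
\tau_\delta=\lambda_0+\delta\lambda_1+\delta^2\lambda_2+\delta^3\Big(\lambda_3-\frac{\lambda_0}3\int_\Gamma(1-n)\,g^3(\partial_\nu v_0)^2\Big)+O(\delta^4),
$$
*where the constant may depend on $n$. In particular, the exponent $3$ in Theorem 1 is sharp.*

*Proof.* Repeat Section 3 with $\delta^3\lambda_3$ added to $\Lambda$ and $\delta^3v_3$ added to $V$, and take $\lambda=\tau_\delta$. By Theorem 1, $\lambda-\Lambda=O(\delta^3)$. So (5) and (9) now hold with $\delta^4$ in place of $\varepsilon$.

By (10), $Q(\phi+r,\phi+r)$ attains its minimum over $r\in X$ at $r_\lambda$, and this minimum is $F(\lambda)=0$. Using (8) and completing the square,
$$
Q(\phi+r,\phi+r)=Q(\phi,\phi)-\lambda\int_Sq\Phi^2+E(r),
$$
where
$$
E(r)=a(r,r)-2\int_\Omega r\,L\Phi+\int_S\frac{(Lr+\lambda q\Phi)^2}{\lambda q}.
$$
We claim that $\min_XE=O(\delta^4)$. For the lower bound, $E(r)\ge c\|r\|^2-C\delta^4\|r\|\ge-C\delta^8$ on $X$.

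For the upper bound, put $p=\partial_\nu v_0$, $m=\min(t,\delta g(y))$ and
$$
\rho=\lambda\,q(y)\,p(y)\,\chi(t)\Big(\frac{\delta g(y)\,m^2}2-\frac{m^3}6\Big).
$$
Then $\rho\in W$, $\rho=O(\delta^3)$ and $\nabla\rho=O(\delta^2)$. The operator $\Delta-\partial_t^2$ involves at most one $t$-derivative. So on $S$ we have
$$
L\rho=\lambda qp\,(\delta g-t)+O(\delta^2),\qquad\text{while}\qquad \Phi=p\,(t-\delta g)+O(\delta^2).
$$
Choose $s=O(\delta^3)$ so that $r=\rho-s\phi\in X$. Then $Lr+\lambda q\Phi=O(\delta^2)$ on $S$, and hence $E(r)=O(\delta^4)$. This proves the claim.

It follows that $\lambda=\Lambda-\lambda\int_Sq\Phi^2+O(\delta^4)$. Finally, $\lambda=\lambda_0+O(\delta)$ and
$$
\int_Sq\Phi^2=\frac{\delta^3}{3}\int_\Gamma q\,g^3p^2+O(\delta^4).
$$
This gives the expansion. Since $p\not\equiv0$, the $\delta^3$ coefficient vanishes for at most one constant value of $n$, which gives sharpness. $\square$

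### A remark on the estimate we avoid

Proposition 4.1 of [1], in the arXiv version and with $s=0$, concerns pairs $(w,v)$ with $w|_{\Gamma_\delta}=0$. It asserts that $\|w\|_{H^2(S)}$ is bounded if $\Delta w$ and $\Delta v$ are bounded in $L^2$ and the Cauchy data of $v-w$ are bounded in $H^{3/2}(\Gamma)\times H^{1/2}(\Gamma)$.

That estimate fails as stated. In the unit disc, with $g\equiv1$ and polar coordinates $(R,\theta)$, take
$$
v=N^{-2}(1-\delta)^{-2N}R^N\cos N\theta,\qquad w=v-N^{-2}R^{-N}\cos N\theta .
$$
Both functions are harmonic, $w=0$ on $\Gamma_\delta$, and the Cauchy data of $v-w$ are $O(N^{-1/2})$. Yet for each $\delta$, $\|w\|_S\to\infty$ as $N\to\infty$. I have not checked whether the journal version differs on this point. Section 3 shows that the main theorem of [1] holds without any such estimate.
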